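\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rk}{rk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\RT}{\mathbb{R}\mathrm{T}}
\newcommand{\rbRT}{\mathrm{rb}\mathbb{R}\mathrm{T}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\spn}[1]{\langle #1\rangle}
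\newcommand{\dotminus}{\mathbin{\dot{-}}}

\title{Model theory of $\R$-trees with a group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be any group. We show that the theory of isometric actions of $G$ on pointed $\R$-trees, with length function in a given compact set, has a model companion if and only if no element of $G$ has arbitrarily small positive translation lengths. The companion has quantifier elimination and is strictly stable. For trivial $G$ this is a theorem of Carlisle and Henson. We then drop all assumptions on branching. Every action on an $\R$-tree has a stable theory, and we describe its independence relation and canonical bases and decide when it is superstable. For countable $G$ we compute the number of models in every uncountable density character.
\end{abstract}

\maketitle

\section{Introduction}

Carlisle and Henson \cite{CH} studied $\R$-trees in the continuous logic of \cite{BBHU,BU}. Their main theorem is that the theory $\RT_r$ of pointed $\R$-trees of radius at most $r$ has a model companion $\rbRT_r$, whose models are the richly branching trees. They also proved that $\rbRT_r$ eliminates quantifiers and is strictly stable, described its independence relation and canonical bases, and built $2^\kappa$ models of each infinite density $\kappa$.

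The trees of geometric group theory come with a group action, and they need not branch richly. We extend the results of \cite{CH} in both respects.

Let $G$ be an arbitrary group, and let $\Lambda$ be a compact set of length functions $g\mapsto d(p,gp)$ of actions of $G$ on pointed $\R$-trees. We prove that the theory of actions with length function in $\Lambda$ has a model companion exactly when, for each $g\in G$, the positive translation lengths of $g$ in these actions are bounded away from zero (Theorem \ref{main}). The companion then has quantifier elimination. In particular, for \emph{every} group $G$, the actions of $G$ by automorphisms on models of $\RT_r$ have a model completion, and so do the actions on unbounded trees with any prescribed length function.

Next we consider the complete theory $T$ of an arbitrary action on an arbitrary complete $\R$-tree. Its properties are governed by the \emph{free} branches, those that miss the algebraic closure of their base. The theory $T$ is always stable. It is superstable if and only if every strictly decreasing sequence of free branches has at most one point in its intersection (Theorem \ref{stable}). Two sets $A,B$ are independent over $C$ if and only if no component of the complement of $\acl(C)$ meets both $A$ and $GB$ (Theorem \ref{indep}). For countable $G$ we determine the whole uncountable spectrum of $T$ (Theorem \ref{spectrum}), and we show that failure of superstability alone gives $2^\kappa$ models in every infinite density $\kappa$. To our knowledge these results are new even for trivial $G$. We do not count the separable models of the superstable theories.

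The closest earlier work, apart from \cite{CH}, is Carlisle's thesis \cite{Ca}. It obtains model companions for classes of $\R$-trees with one isometry, and we claim no novelty for their existence when $G=\mathbb Z$. Ivanov \cite{I} treats actions of metric groups on $\R$-trees in continuous logic. Hanson uses generic labelled forests to construct stable theories \cite{H1}, and studies $\R$-forests with a generic binary predicate \cite{H2}. Our axioms and our use of closest points are modelled on \cite{CH}. The use of depth to count models is due to Shelah \cite{Sh}, and the formulas in Theorem \ref{spectrum} have the form found by Hart, Hrushovski and Laskowski \cite{HHL} for classical theories. Our proofs do not use those classical results.

The sections are arranged as follows.

Sections 2 and 3 contain the geometric and logical background and define the theories $\RT_r(G,\Lambda)$.

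In Section 4 we define richly branching actions and prove the criterion for a model companion.

In Sections 5 and 6 we turn to arbitrary complete theories, and treat algebraic closure, stability, independence and canonical bases.

In Section 7 we build models by attaching branches and obtain the maximum number of models. In Section 8 we compute the remaining uncountable spectra.

\section{Group actions on \texorpdfstring{$\R$}{R}-trees}

We use the elementary geometry of $\R$-trees as in Chiswell \cite{C} or \cite[Section 2]{CH}. The segment from $x$ to $y$ is $[x,y]$. The Gromov product $(x\cdot y)_e$ is the length of $[e,x]\cap[e,y]$. A \emph{branch at $e$} is a component of the complement of $\{e\}$, and $e$ is its \emph{base}. Branches are open, and $x,y$ lie in one branch at $e$ exactly when $(x\cdot y)_e>0$.

Gluing complete $\R$-trees to a complete $\R$-tree, each at a single point, gives an $\R$-tree \cite[Lemma 2.1.13]{C}. It is complete, since a Cauchy sequence either stays eventually in one of the added trees or approaches the original tree.

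Throughout, fix a group $G$ and $r\in(0,\infty]$.

\begin{definition}
A \emph{$G$-tree} is a complete pointed $\R$-tree $(M,p)$ with an action of $G$ by isometries. If $r<\infty$, we also require that $G$ fix $p$ and that $d(p,x)\le r$ for all $x$. The \emph{length function} of $M$ is $\ell_M(g)=d(p,gp)$.

An \emph{invariant subtree} is a closed $G$-invariant subtree containing $p$. The smallest one containing $A$ is denoted $\spn A$. The \emph{core} is $\spn\emptyset$, and the \emph{height} $h(x)$ of a point is its distance from the core. A branch is \emph{outer} if it misses the core.
\end{definition}

The following observations will be used without comment. If $\beta$ is an outer branch at $e$, then $h(x)=h(e)+d(e,x)$ on $\beta$. Two outer branches that meet are nested, and if $\gamma\subsetneq\beta$ then the base of $\gamma$ is in $\beta$. Hence outer branches whose bases have equal height are equal or disjoint. The set $M\setminus G\beta$ is an invariant subtree containing $e$.

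For an invariant subtree $E$, let $\pi_E$ be the closest point projection to $E$. The components of $M\setminus E$ are the branches that miss $E$ and have their base in $E$. They are outer, and $\pi_E$ sends each to its base. Unless $x,y$ lie in the same component,
\begin{equation}\label{distance}
d(x,y)=d(x,\pi_Ex)+d(\pi_Ex,\pi_Ey)+d(\pi_Ey,y).
\end{equation}

\begin{fact}[See {\cite[Section 1]{CM}} and {\cite[Chapter 3]{C}}]\label{isometries}
The translation length $\|g\|=\inf_xd(x,gx)$ equals $\max\{0,\ell_M(g^2)-\ell_M(g)\}$. There is a nonempty closed subtree $A_g$ such that
\[
d(x,gx)=\|g\|+2\dist(x,A_g)\quad\text{for all }x.
\]
It is the fixed set of $g$ if $\|g\|=0$, and is isometric to $\R$ otherwise. If $\|g\|=\|g'\|=\|gg'\|=0$, then $g$ and $g'$ have a common fixed point.
\end{fact}

For a nonempty finite $S\subseteq G$, let $H_S$ be the subgroup it generates, let $\Fix(S)$ be its fixed set, and put $D_S(x)=\max_{g\in S}d(x,gx)$.

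\begin{lemma}\label{fix}
If $\|g\|=0$ for all $g\in S\cup SS$, then $\Fix(S)\neq\emptyset$ and $\dist(x,\Fix(S))=D_S(x)/2$.
\end{lemma}
\begin{proof}
The subtrees $A_g$, $g\in S$, meet pairwise, so they have a common point by the Helly property of trees. Let $y$ be the point of $\Fix(S)$ closest to $x$. The sets $A_g\cap[x,y]$ are final segments of $[x,y]$ with intersection $\{y\}$, so one of them is $\{y\}$. Thus $d(x,y)=\max_{g\in S}\dist(x,A_g)$.
\end{proof}

\section{The theory of \texorpdfstring{$G$}{G}-trees}

Let $\Lambda$ be a nonempty set of length functions of $G$-trees that is compact in the product topology of $\R^G$. If $r<\infty$, then $\Lambda=\{0\}$.

For $r<\infty$ we add to the signature of $\RT_r$ a $1$-Lipschitz function symbol for each $g\in G$. For $r=\infty$ we use the many-sorted setting of \cite[Section 12]{CH}. The sorts are the closed balls $B_k$ of integer radius $k\geq1$ about $p$, and we have symbols for the inclusions. Choose integers $b(g)\ge\max_{\ell\in\Lambda}\ell(g)$ and add symbols $g\colon B_k\to B_{k+b(g)}$. We identify a point with its images under the inclusions.

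Complete pointed $\R$-trees are axiomatizable \cite[Sections 4 and 12]{CH}. The laws of an isometric action are universal conditions. Since $\Lambda$ is closed, the requirement $\ell_M\in\Lambda$ is a set of quantifier-free conditions. We write $\RT_r(G,\Lambda)$ for the resulting theory.

This theory is inductive. Hence every model extends to an existentially closed model, and if there is a model companion, its models are the existentially closed ones. Extensions have the same length function. An isometry between subsets of complete $\R$-trees extends uniquely to the closed subtrees they span \cite[Section 2]{CH}. So tuples $\bar a,\bar b$ have the same quantifier-free type exactly when $\bar a\mapsto\bar b$ extends to an isomorphism $\spn{\bar a}\to\spn{\bar b}$.

A complete theory is \emph{$\kappa$-stable} if $S_1(A)$ has metric density at most $\kappa$ whenever $|A|\le\kappa$. It is \emph{stable} if this holds for some infinite $\kappa$, and \emph{superstable} if it holds for all large $\kappa$. When there are many sorts, type spaces are disjoint unions over the sorts. We need two standard properties of independence.

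\begin{fact}[See {\cite[Section 14]{BBHU}} and {\cite[Section 8]{BU}}]\label{standard}
Let $\U$ be a universal domain for a stable theory.
\begin{enumerate}
\item If a complete type over $\U$ is invariant under $\Aut(\U/C)$, then it is the unique nonforking extension of its restriction to $C$.
\item If $a$ is independent from $B$ over a model $M$, then every condition $\varphi(x)<t$ over $B$ that holds of $a$ holds of some element of $M$.
\end{enumerate}
\end{fact}

\section{The model companion of \texorpdfstring{$\RT_r(G,\Lambda)$}{RT(G,Lambda)}}

By Fact \ref{isometries}, a length function $\ell$ determines the translation lengths $\|g\|_\ell$.

\begin{definition}
The set $\Lambda$ has the \emph{gap property} if for each $g\in G$ there is $\varepsilon>0$ such that no $\ell\in\Lambda$ satisfies $0<\|g\|_\ell<\varepsilon$.
\end{definition}

\begin{definition}
Let $S\subseteq G$ and $F\subseteq G\setminus H_S$ be finite, with $S\neq\emptyset$, and let $n\ge1$. Let $\Phi_{S,F,n}(x,y_1,\dots,y_n;s)$ be the maximum of the quantities
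\[
|d(x,y_i)-s|,\qquad D_S(y_i),\qquad 2s\dotminus d(y_i,y_j),\qquad 2s\dotminus d(y_i,gy_i),
\]
where $i\ne j$, $g\in F$, and $u\dotminus v=\max\{u-v,0\}$. Put $\psi_{S,F,n}(x;s)=\inf_{\bar y}\Phi_{S,F,n}(x,\bar y;s)$. A $G$-tree is \emph{richly branching} if $\psi_{S,F,n}(e;s)=0$ for all such $S,F,n$, all $e\in\Fix(S)$ and all real $s$ with $0\le s\le r-d(p,e)$.
\end{definition}

Call a nondegenerate segment $[e,y]$ an \emph{$H$-spur at $e$} if every point of $(e,y]$ has stabilizer exactly $H$. Suppose that $H$ fixes $e$ and $y$, and that $d(y,gy)\ge2d(e,y)>0$ for all $g\notin H$. Then $[e,y]$ is an $H$-spur, by the triangle inequality. Thus in a sufficiently saturated richly branching $G$-tree, each $e\in\Fix(S)$ carries as many $H_S$-spurs as we wish, in distinct branches and of any positive length at most $r-d(p,e)$.

\begin{lemma}\label{ec}
Every existentially closed model of $\RT_r(G,\Lambda)$ is richly branching.
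\end{lemma}
\begin{proof}
Take $S,F,n,e,s$ as in the definition. If $s=0$, use $y_i=e$. Otherwise, for each coset $gH_S$ and each $i\le n$, glue a segment of length $s$ at $ge$. Let $G$ permute these segments through its action on the cosets. The result is a model of $\RT_r(G,\Lambda)$. The endpoints $y_i$ belonging to the coset $H_S$ make $\Phi_{S,F,n}$ vanish, because $d(y_i,gy_i)=2s+d(e,ge)$ for $g\notin H_S$. Now apply existential closedness.
\end{proof}

\begin{lemma}\label{axioms}
If $\Lambda$ has the gap property, the richly branching models of $\RT_r(G,\Lambda)$ are the models of a theory $\rbRT_r(G,\Lambda)$.
\end{lemma}
\begin{proof}
For $g\in S\cup SS$ we have $\|g\|\le2D_S(x)$. By the gap property and Lemma \ref{fix}, there is $\eta_S\in(0,1)$ with the following property in all models: if $D_S(x)<\eta_S$, then some $e\in\Fix(S)$ has $d(x,e)=D_S(x)/2$.

For $t>0$ put $s_t(x)=\min\{t,r-d(p,x)\}$. Add to $\RT_r(G,\Lambda)$ all the conditions
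\[
\sup_x\min\bigl\{\eta_S\dotminus D_S(x),\ \psi_{S,F,n}(x;s_t(x))\dotminus D_S(x)\bigr\}=0.
\]
If $r=\infty$, there is one such condition for each sort $B_k$ of $x$, with the $y_i$ in $B_{k+\lceil t\rceil+1}$.

Taking $x\in\Fix(S)$ and $t=s$ shows that these conditions imply rich branching. Conversely, suppose that $M$ is richly branching and $D_S(x)<\eta_S$, and choose $e$ as above. Then $\psi_{S,F,n}(e;s_t(e))=0$, and sufficiently good witnesses lie in the indicated sort. The function $\Phi_{S,F,n}(x,\bar y;s_t(x))$ is $2$-Lipschitz in $x$. Hence $\psi_{S,F,n}(x;s_t(x))\le2d(x,e)=D_S(x)$.
\end{proof}

Along an arbitrary segment the stabilizers may change infinitely often and need not be finitely generated. The next lemma shows that spurs with finitely generated stabilizers nevertheless account for all extensions.

\begin{lemma}\label{extend}
Let $E$ be a common invariant subtree of $G$-trees $M$ and $N$. Suppose that $N$ is richly branching and $\kappa$-saturated, where $\kappa>(|E|+|G|+\omega)^+$. Then every $a\in M$ has the same quantifier-free type over $E$ as some $a'\in N$.
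\end{lemma}
\begin{proof}
Put $e=\pi_Ea$ and $s=d(e,a)$, so that $s\le r-d(p,e)$. We may assume $s>0$. For $g$ in the stabilizer $G_e$, let $\tau(g)$ be the length of the initial segment of $[e,a]$ fixed by $g$. The quantifier-free type of $a$ over $E$ is determined by
\[
d(a,z)=s+d(e,z)\quad(z\in E),\qquad d(a,ga)=2(s-\tau(g))\quad(g\in G_e).
\]
Indeed, for $g\notin G_e$ the first equations and \eqref{distance} give $d(a,ga)=2s+d(e,ge)$. By saturation it suffices to satisfy all the first equations, together with the second ones for $g$ in a finite set $F\subseteq G_e$.

Choose $0=t_0<\dots<t_k=s$ including all $\tau(g)$, $g\in F$. For $1\le i\le k$ let $H_i$ be generated by $\{g\in F:\tau(g)\ge t_i\}$. Then $H_1\supseteq\dots\supseteq H_k$. The group $H_i$ fixes the initial segment of $[e,a]$ of length $t_i$. Therefore, for $g\in F$, we have $g\in H_i$ if and only if $\tau(g)\ge t_i$.

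Put $x_0=e$. Successively choose in $N$ an $H_i$-spur $[x_{i-1},x_i]$ of length $t_i-t_{i-1}$, lying in a branch at $x_{i-1}$ that misses $E$. This is possible because $H_i$ fixes $x_{i-1}$, because $d(p,x_{i-1})=d(p,e)+t_{i-1}$, and because at most $|E|$ branches at $x_{i-1}$ meet $E$. The spurs form a segment $[e,x_k]$ of length $s$ that meets $E$ only in $e$. An element $g\in F$ fixes exactly its initial segment of length $\tau(g)$. So $x_k$ satisfies the required equations.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be any group. The theory $\RT_r(G,\Lambda)$ has a model companion if and only if $\Lambda$ has the gap property. In that case the model companion is $\rbRT_r(G,\Lambda)$. It has quantifier elimination, and its completions are obtained by specifying the length function $\ell\in\Lambda$.
\end{theorem}
\begin{proof}
Assume the gap property. Lemma \ref{extend} is the back-and-forth test for quantifier elimination in $\rbRT_r(G,\Lambda)$. By Lemma \ref{ec}, every model of $\RT_r(G,\Lambda)$ extends to a model of $\rbRT_r(G,\Lambda)$. So the latter theory is the model companion. The length function determines the values of all quantifier-free sentences, which gives the description of the completions.

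Conversely, suppose that $0<\|g\|_{\ell_n}\to0$ with $\ell_n\in\Lambda$. Let $M_n$ be an existentially closed model with length function $\ell_n$, and let $M$ be a nonprincipal ultraproduct of the $M_n$. The line $A_g$ of $M_n$ passes within $b(g)/2$ of $p$, so these lines give a line $A$ in $M$. By Fact \ref{isometries}, $d(x,gx)=2\dist(x,A)$ in $M$.

If there were a model companion, $M$ would be existentially closed. Lemma \ref{ec} would give $\psi_{\{g\},\emptyset,3}(e;1)=0$ for $e\in A$. There would then be three points arbitrarily near $A$, at distance nearly $1$ from $e$ and nearly $2$ from one another. This is impossible, since $A$ is a line.
\end{proof}

For trivial $G$ and finite $r$ we recover $\rbRT_r$, by uniqueness of the model companion.

\begin{corollary}
\begin{enumerate}
\item For every group $G$ and $r<\infty$, the theory of actions of $G$ by automorphisms on models of $\RT_r$ has a model completion.
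\item For every length function $\ell$ of every group $G$, the theory $\RT_\infty(G,\{\ell\})$ has a model completion.
\item Let $S$ be a finite generating set of $G$. The theory of all actions of $G$ on pointed $\R$-trees with $D_S(p)\le1$ has a model companion if and only if every action of $G$ on a complete $\R$-tree has a fixed point.
\end{enumerate}
\end{corollary}
\begin{proof}
Singletons have the gap property, which gives (1) and (2). In (3) the set of length functions is pointwise bounded, and ultraproducts show that it is closed. If all actions have fixed points, all translation lengths vanish. Otherwise Lemma \ref{fix} gives an action with some $\|g\|>0$, and scaling down its metric violates the gap property.
\end{proof}

\section{Stability of arbitrary \texorpdfstring{$G$}{G}-trees}

From now on $T$ is the complete theory of an arbitrary $G$-tree. We work in a universal domain $\U$ for $T$, saturated and strongly homogeneous beyond all cardinals under discussion. Parameter sets and elementary submodels are small. Since an automorphism fixing $A$ fixes $\spn A$, we have $\spn A\subseteq\dcl(A)$. In particular $\acl(A)$ is an invariant subtree.

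The following lemma takes the place of quantifier elimination.

\begin{lemma}\label{swap}
Let $E$ be an invariant subtree, let $\beta_1,\dots,\beta_k$ be components of $\U\setminus E$, and put $X=\bigcup_iG\beta_i$. Suppose that $\sigma\in\Aut(\U)$ fixes the bases of the $\beta_i$ and that $\sigma X\cap E=\emptyset$. Then some automorphism agrees with $\sigma$ on $X$ and is the identity outside $X\cup\sigma X$.

Consequently, if $E$ is small and $e_i=\pi_Ea_i$, then $\tp(\bar a/E)$ is determined by $\bar e$ and $\tp(\bar a/\bar e)$.
\end{lemma}
\begin{proof}
The sets $G\beta_i$ and $\sigma G\beta_i$ form a finite family of sets, any two of which are equal or disjoint. The map $\sigma|_X$ induces a partial injection of this family, which splits into cycles and maximal paths $O,\sigma O,\dots,\sigma^mO$. Extend $\sigma|_X$ by $\sigma^{-m}$ on the last set of each path, and by the identity elsewhere. As $\sigma$ commutes with $G$, we obtain an equivariant bijection that fixes $E$ pointwise. It maps each component of $\U\setminus E$ isometrically onto a component with the same base. By \eqref{distance} it is an automorphism.

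For the last assertion, suppose that $\bar a'$ has the same projections as $\bar a$ and the same type over $\bar e$. Apply the first assertion to some $\sigma\in\Aut(\U/\bar e)$ with $\sigma\bar a=\bar a'$.
\end{proof}

\begin{definition}
A branch at $e$ is \emph{free} if it misses $\acl(e)$. A \emph{chain} is a sequence $\beta_0\supsetneq\beta_1\supsetneq\cdots$ of free branches.
\end{definition}

Free branches are outer. If $C$ is algebraically closed, every component of $\U\setminus C$ is free. The bases of a chain lie in increasing order along a geodesic from $p$. If they are unbounded, the chain has empty intersection. Otherwise they converge to a point $e$, the \emph{limit} of the chain, and the intersection consists of $e$ and the outer branches at $e$.

\begin{lemma}\label{free}
For an outer branch $\beta$ at $e$, the following are equivalent.
\begin{enumerate}
\item $\beta$ is free.
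\item $\beta$ has infinitely many conjugates under $\Aut(\U/e)$.
\item For every small $A$, some conjugate of $\beta$ under $\Aut(\U/e)$ misses $A$.
\end{enumerate}
Moreover, if $E$ is a small invariant subtree, every free component of $\U\setminus E$ misses $\acl(E)$.
\end{lemma}
\begin{proof}
Fix $a\in\beta$. Under (2), compactness gives any small number of realizations of $\tp(a/e)$ with pairwise Gromov products $0$ at $e$. This gives (3). Taking $A=\acl(e)$ in (3) gives (1).

Suppose that (2) fails. Let $K$ be the stabilizer of $\beta$ in $\Aut(\U/e)$, a subgroup of finite index, and put $t=\inf\{(a\cdot y)_e:y\in Ka\}$. If $t=0$, choose $y_i\in Ka$ with $(a\cdot y_i)_e$ strictly decreasing to $0$. Then $(y_i\cdot y_j)_e=(a\cdot y_j)_e$ for $i<j$, and compactness gives (2), a contradiction. So $t>0$. The point of $[e,a]$ at distance $t$ from $e$ is fixed by $K$, and hence belongs to $\beta\cap\acl(e)$. Thus (1) fails.

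Finally, by (3) and Lemma \ref{swap}, each point of a free component of $\U\setminus E$ has a conjugate over $E$ outside $\acl(E)$.
\end{proof}

\begin{lemma}\label{limit}
Let $(\beta_n)$ be a chain with bases $e_n$ and limit $e$, and let $\gamma$ be an outer branch at $e$. Then $\gamma$ is free.

Suppose further that $a\in\gamma$ and that $E$ is a small invariant subtree containing $e$ and missing $\gamma$. If $\sigma_n\in\Aut(\U/e_n)$ and $\sigma_n\beta_n\cap E=\emptyset$, then $\tp(\sigma_na/E)\to\tp(a/E)$ in the logic topology.
\end{lemma}
\begin{proof}
First let $E$ be any small invariant subtree containing $e$, and choose such $\sigma_n$ by Lemma \ref{free}. We have $d(\sigma_ne,e)\le2d(e_n,e)\to0$. Uniform continuity of formulas gives $\tp(\sigma_na/e)\to\tp(a/e)$. For $z\in E$ we also have
\[
d(\sigma_na,z)=d(a,e_n)+d(e_n,z)\longrightarrow d(a,e)+d(e,z).
\]
So any realization $a'$ of a cluster point of the types $\tp(\sigma_na/E)$ satisfies $\tp(a'/e)=\tp(a/e)$ and $\pi_Ea'=e$. With $E=\acl(e)$, this shows that a conjugate of $\gamma$ is free, and hence so is $\gamma$. If $E$ misses $\gamma$, Lemma \ref{swap} shows that the only cluster point is $\tp(a/E)$.
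\end{proof}

\begin{proposition}\label{acl}
Let $C_0=\bigcup\{\acl(a):a\in A\cup\{p\}\}$. Then $\acl(A)=\overline{C_0}$, and every point of $\acl(A)\setminus C_0$ is the limit of a chain.
\end{proposition}
\begin{proof}
The set $\overline{C_0}$ is an invariant subtree contained in $\acl(A)$, and $\acl(c)\subseteq C_0$ for all $c\in C_0$. Suppose that $c_n\in C_0$ and $c_n\to e\notin C_0$. The component of $\U\setminus\acl(c_n)$ containing $e$ is free, and its base lies on $[p,e)$ within $d(c_n,e)$ of $e$. A subsequence of these components is a chain with limit $e$.

Thus every component of $\U\setminus\overline{C_0}$ is free: by definition if its base is in $C_0$, and by Lemma \ref{limit} otherwise. By Lemma \ref{free}, $\overline{C_0}$ is algebraically closed.
\end{proof}

\begin{theorem}\label{stable}
The theory $T$ is stable. It is superstable if and only if the intersection of every chain has at most one point. More precisely, put $\theta=2^{|G|+\omega}$.
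\begin{enumerate}
\item $T$ is $\kappa$-stable whenever $\kappa=\kappa^\omega\ge\theta$.
\item If the condition on chains holds, $T$ is $\kappa$-stable for all $\kappa\ge\theta$.
\item If it fails, $T$ is not $\kappa$-stable for any infinite $\kappa<\kappa^\omega$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\kappa\ge\theta$ and $|A|\le\kappa$. Put $C=\acl(A)$ and take $C_0$ as in Proposition \ref{acl}. Then $|C_0|\le\kappa$ and $|C|\le\kappa^\omega$. By Lemma \ref{swap}, at most $\theta$ types in $S_1(C)$ have a given projection to $C$. This proves (1).

Under the hypothesis of (2), no outer branch is based at the limit of a chain. Hence every point outside $C$ projects into $C_0$, and these points have at most $\kappa$ types over $C$. The types realized in $C$ have density at most $|C_0|$. This proves (2).

For (3), take a chain $(\beta_n)$ with bases $e_n$ and limit $e$, and a point $a\ne e$ in its intersection. Choose $\rho_{n,i}\in\Aut(\U/e_n)$ so that the branches $\rho_{n,i}\beta_n$, $i<\kappa$, are distinct. For $\eta\in\kappa^n$ put
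\[
\sigma_\eta=\rho_{0,\eta(0)}\cdots\rho_{n-1,\eta(n-1)},\qquad e_\eta=\sigma_\eta e_n.
\]
The set $A$ of all $e_\eta$ has size $\kappa$. For $\xi\in\kappa^\omega$ and $m\ge n$ we have $\sigma_{\xi|m}e_n=e_{\xi|n}$. So the points $\sigma_{\xi|m}a$ show that the conditions
\[
d(p,x)=d(p,a),\qquad e_{\xi|n}\in[p,x]\quad(n<\omega)
\]
are consistent. Extend them to $q_\xi\in S_1(A)$. If $\xi,\xi'$ first differ at $n$, any realizations of $q_\xi$ and $q_{\xi'}$ lie in distinct outer branches at $e_{\xi|n}$. Their distance is $2d(e_n,a)\ge2d(e,a)$. Hence $S_1(A)$ has density at least $\kappa^\omega$.
\end{proof}

\section{The independence relation}

\begin{theorem}\label{indep}
\begin{enumerate}
\item If $C$ is algebraically closed, then $\tp(a_1,\dots,a_n/C)$ is stationary, and $\{\pi_Ca_1,\dots,\pi_Ca_n\}$ is a canonical base for it.
\item For arbitrary $A,B,C$, the set $A$ is independent from $B$ over $C$ if and only if no component of $\U\setminus\acl(C)$ meets both $A$ and $GB$.
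\end{enumerate}
\end{theorem}
\begin{proof}
We may assume in both parts that $C=\acl(C)$. Put $e_i=\pi_Ca_i$, and let $E\supseteq C$ be a small invariant subtree. The components of $\U\setminus C$ that meet $\bar a$ are free. By Lemmas \ref{free} and \ref{swap}, we can move their $G$-orbits off $E$ one at a time, each time fixing $C$ and the other orbits that meet the tuple. So $\tp(\bar a/C)$ has an extension $q_E$ over $E$ in which $x_i$ projects to $e_i$ for each $i$. By Lemma \ref{swap}, $q_E$ is the only extension of $\tp(\bar a/\bar e)$ to $E$ with these projections.

The union $q$ of the $q_E$ is therefore a complete type over $\U$, invariant under $\Aut(\U/\bar e)$. By Fact \ref{standard}(1) it is the unique nonforking extension of $\tp(\bar a/C)$. An automorphism fixing $q$ fixes $e_i$, which is the unique point $z$ minimizing the value of $d(x_i,z)$ in $q$. This proves (1).

Now take $E=\spn{B\cup C}$. The tuple $\bar a$ is independent from $B$ over $C$ exactly when it realizes $q_E$, that is, when each component $\beta$ of $\U\setminus C$ that meets $\bar a$ misses $E$. Since $\U\setminus G\beta$ is an invariant subtree, $\beta$ misses $E$ if and only if it misses $GB$. Finite character gives (2).
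\end{proof}

\begin{corollary}\label{generic}
In every completion of $\rbRT_r(G,\Lambda)$ we have $\dcl(A)=\acl(A)=\spn A$, all types are stationary, and all outer branches are free. The completion is stable but not superstable. If $G$ is countable, it is $\kappa$-stable exactly when $\kappa^\omega=\kappa$.
\end{corollary}
\begin{proof}
Let $E=\spn A$ and $a\notin E$. Glue to $\acl(A)$ new copies of the components of $\spn{A\cup\{a\}}\setminus E$, at their original bases and with their original action. Lemma \ref{extend} and quantifier elimination give a conjugate of $a$ over $E$ outside $\acl(A)$. So $\acl(A)=E$, and stationarity follows from Theorem \ref{indep}. An outer branch at $e$ misses $\spn e$, so it is free.

By rich branching and saturation there is a nondegenerate segment $[p,a]$ meeting the core only in $p$. Take points on it increasing to its midpoint. The branches at these points that contain $a$ form a chain whose intersection contains a segment. Now apply Theorem \ref{stable}.
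\end{proof}

\section{Models: constructions and the maximum number}

For the rest of the paper $G$ is countable. Put $\cc=2^\omega$, and let $I(T,\kappa)$ be the number of models of $T$ of density character $\kappa$, up to isomorphism. Counting the types of dense sequences shows that $I(T,\kappa)\le2^\kappa$.

The actions of $G$ and $\Aut(\U)$ commute. They generate a group $\Gamma$ of isometries of $\U$, which preserves height and permutes the outer branches, the free branches and the elementary submodels.

\begin{definition}
A \emph{region} is a free branch or $\U$ itself. A \emph{piece} of a region $W$ is a nonempty set $M\cap W$ with $M\preceq\U$. The \emph{shape} of a subset of $\U$ is its $\Gamma$-orbit.

Let $D$ be a free branch at $e$ or a piece of one. We call $e$ the base of $D$; it is the only point of $\overline D\setminus D$. A \emph{copy} of $D$ is a set $\sigma D$ with $\sigma\in\Aut(\U/e)$. A set is \emph{equivalent} to $D$ if it is a $G$-translate of a copy of $D$.
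\end{definition}

This is an equivalence relation, and $\Gamma$ preserves it. The shapes of pieces of $\U$ correspond to the isomorphism types of models of $T$.

\begin{lemma}\label{attach}
Let $M\preceq\U$. Let $(\beta_i)$ be a small family of components of $\U\setminus M$ from distinct $G$-orbits, and let $B_i$ be a piece of $\beta_i$. Then $M'=M\cup\bigcup_iGB_i$ is an elementary submodel of $\U$.
\end{lemma}
\begin{proof}
Write $B_i=M_i\cap\beta_i$ with $M_i\preceq\U$. The set $M'$ is an invariant subtree, and $M'\cap\beta=M_i\cap\beta$ for each translate $\beta$ of $\beta_i$. We apply the Tarski--Vaught test. Suppose that $a$ satisfies a condition $\varphi(x)<t$ over $M'$, and put $c=\pi_{M'}a$.

If $c\in M$, then $a$ is independent from $M'$ over $M$ by Theorem \ref{indep}. So the condition has a solution in $M$, by Fact \ref{standard}(2).

Otherwise $c$ lies in a translate $\beta$ of some $\beta_i$, with base $e$, say. Then $a\in\beta$, and $c$ is also the projection of $a$ to $M'\cup M_i$. Hence $a$ is independent from $M'$ over $M_i$. By Fact \ref{standard}(2), some $a'\in M_i$ satisfies both $\varphi(a')<t$ and $(a'\cdot c)_e>0$. Then $a'\in M_i\cap\beta\subseteq M'$.
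\end{proof}

By Lemmas \ref{free} and \ref{attach}, we may \emph{attach} to $M$ any prescribed numbers of copies of any pieces based in $M$. The copies are placed in new and distinct orbits of branches, and they are added together with their $G$-translates. The result is again a model.

For a fixed uncountable $\kappa$, let $n(W)$ be the number of shapes of pieces of $W$ with density at most $\kappa$. As before, $n(W)\le2^\kappa$. The next lemma uses the device, found in \cite[Section 11]{CH}, of coding a set by the branches at one point.

\begin{lemma}\label{step}
Let $\beta\subsetneq W$ be a free branch whose base has positive height, and let $\mu\le\min\{n(\beta),\kappa\}$. Then $n(W)\ge2^\mu$. If $\mu$ is infinite, $W$ has $2^\mu$ shapes of pieces with density exactly $\kappa$. The same holds if pieces are counted up to homeomorphisms of their closures preserving the base, where the base of $\U$ is $p$.
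\end{lemma}
\begin{proof}
Let $e$ be the base of $\beta$. Take a separable $N\preceq\U$ meeting $\beta$, and $\mu$ pieces of $\beta$ of different kinds and of density at most $\kappa$. For a nonempty set $X$ of these pieces, attach to $N$ exactly $\kappa$ copies of each member of $X$, and intersect the result with $W$. We obtain a piece of density $\kappa$.

Order this piece outward from its base. Since $N$ has only countably many branches at each point, the minimal points with uncountably many branches are those of $Ge\cap W$. These points are incomparable because they have the same positive height. At each of them, the kinds of branch that occur uncountably often are precisely those in $X$. So both the shape and the pointed homeomorphism type determine $X$. For $X=\emptyset$ use the separable piece $N\cap W$.
\end{proof}

\begin{theorem}\label{many}
If there is a chain, then $T$ has $2^\kappa$ pairwise non-homeomorphic pointed models of each uncountable density $\kappa$. If $T$ is not superstable, then $I(T,\kappa)=2^\kappa$ for every infinite $\kappa$.
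\end{theorem}
\begin{proof}
Let $(\beta_i)$ be a chain. Let $n_i$ be the number of pointed homeomorphism types of pieces of $\beta_i$ with density at most $\kappa$. If $n_{i+1}<\kappa$, then $n_i>n_{i+1}$ by Lemma \ref{step}. There is no infinite decreasing sequence of cardinals, so $n_i\ge\kappa$ for some $i\ge1$. Lemma \ref{step} with $W=\U$ gives the first assertion.

It remains to construct $\cc$ separable models when $T$ is not superstable. By Theorem \ref{stable} and Lemma \ref{limit}, there is a chain $(\beta_i)$ whose limit $e$ is the base of a free branch. Put $Q=\Gamma e$. Every point of $Q$ is the limit of a chain and the base of a free branch. Since height is constant on $Q$, each point of $\U$ lies in at most one outer branch based in $Q$. For an invariant subtree $E$ and $c\in Q$, let $k_E(c)$ be the number of $G$-orbits represented by the outer branches at $c$ that meet $E$. This is $0$ if $c\notin E$.

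Fix $J\subseteq\{2,3,\dots\}$. We build an increasing sequence of separable invariant subtrees, starting with the core. We pass from $E$ to the next subtree by one of two operations.

(a) Given $k\in J$, move $\beta_0$ off $E$ to find $c\in Q\setminus E$. Adjoin one point from each of $k$ outer branches at $c$ in distinct $G$-orbits. The function $k_E$ changes only on $Gc$, from $0$ to $k$.

(b) Given a condition $\varphi(x)<t$ over $E$ with a solution in $\U$, adjoin a solution $a$. We require that $a$ not lie in a component of $\U\setminus E$ based in $Q$. If a solution does lie in such a component, with base $c$, then Lemma \ref{limit} replaces it by a solution $\sigma_na$ in an outer branch at $\sigma_nc\in Q\setminus E$, which meets the requirement. This operation can change values of $k_E$ only from $0$ to $1$.

Perform (a) for all $k\in J$. Perform (b) for a countable dense set of formulas, all rational $t$, and parameters from countable dense subsets of all the subtrees. By the Tarski--Vaught test, the closure $M$ of the union is a separable elementary submodel. Branches are open, so a branch meets $M$ only if it meets one of the subtrees. Hence the values of $k_M$ greater than $1$ form exactly the set $J$. Isomorphisms between elementary submodels extend to $\U$, so different sets $J$ give non-isomorphic models.
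\end{proof}

\section{Models: the uncountable spectrum}

If there is no chain, define the \emph{rank} of a region recursively by
\[
\rk W=\sup\{\rk\beta+1:\beta\subsetneq W\text{ is a free branch}\},
\]
and let the \emph{depth} of $T$ be $\rk\U$. If there is a chain, the depth is $\infty$. Throughout this section $\kappa=\aleph_\alpha$ with $\alpha\ge1$, and $\lambda=|\alpha|+\omega$ is the number of cardinals $\le\kappa$. As usual, $\beth_0(\mu)=\mu$ and $\beth_{\xi+1}(\mu)=2^{\beth_\xi(\mu)}$, with suprema at limits.

\begin{theorem}\label{spectrum}
Let $T$ be the complete theory of a $G$-tree, with $G$ countable. Its depth $\delta$ is a countable ordinal or $\infty$, and the following hold for all $\alpha\ge1$. The choices in (2) and (3) depend only on $T$.
\begin{enumerate}
\item If $\delta=0$, then $I(T,\kappa)=0$.
\item If $\delta=1$, then either $I(T,\kappa)=\min\{2^\kappa,\lambda^\mu\}$ with $\mu\in\{1,\omega,\cc\}$, or $I(T,\kappa)$ is the number of orbits of a subgroup of $\mathrm{Sym}(m)$, $1\le m<\omega$, on the maps $m\to\alpha+1$ that take the value $\alpha$.
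\item If $2\le\delta<\omega$, then $I(T,\kappa)=\min\{2^\kappa,\beth_{\delta-2}(\lambda^\nu)\}$, where $\nu$ is one of
\[
\nu_1=|\alpha+1|,\quad\nu_2=\lambda,\quad\nu_3=\lambda+\cc,\quad\nu_4=\lambda^\omega,\quad\nu_5=\lambda^\cc.
\]
\item If $\omega\le\delta<\omega_1$, then $I(T,\kappa)=\min\{2^\kappa,\beth_{\delta+1}(\lambda)\}$.
\item If $\delta=\infty$, then $I(T,\kappa)=2^\kappa$.
\end{enumerate}
\end{theorem}

Part (5) is Theorem \ref{many}, so in proving the rest we assume that there is no chain. We use two results of descriptive set theory \cite[31.1 and 35.20]{K}, both for standard Borel spaces. A well-founded analytic relation has countable rank. By Silver's theorem, a Borel equivalence relation has countably many or $\cc$ classes.

\begin{lemma}\label{countable}
The depth is countable.
\end{lemma}
\begin{proof}
Let $P$ be the set of types of pairs $(e,a)$ such that $a$ lies in a free branch at $e$. By Lemma \ref{free}, this means that $a\ne e$, that $(a\cdot gp)_e=0$ for all $g$, and that $\tp(a/e)$ has infinitely many realizations with pairwise Gromov products $0$ at $e$. The last two conditions are closed among types with $a\neq e$, the last by compactness. So $P$ is Borel.

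For $q,q'\in P$, put $q'\prec q$ if there are $(e,a)\models q$ and $(e',a')\models q'$ with $(e'\cdot a)_e>0$. This inequality says that the second branch is properly contained in the first. The relation $\prec$ is analytic. By homogeneity it is well-founded, and the rank of a type is the rank of its branch. So these ranks have a countable bound.
\end{proof}

Let $W$ be a region, $b\in W$ and $C=\acl(b)$. A component of $\U\setminus C$ that meets $W$ is free and does not contain $b$, so it is properly contained in $W$. If $B$ is a piece of $W$ containing $b$, the components of $B\setminus C$ are pieces of these branches. Define the \emph{count function} $u_B$ by assigning to each equivalence class the number of $G$-orbits in it represented by components of $B\setminus C$.

\begin{lemma}\label{counts}
If $B,B'$ are pieces of $W$ containing $b$ and $u_B=u_{B'}$, then $B'=\sigma B$ for some $\sigma\in\Aut(\U/C)$.
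\end{lemma}
\begin{proof}
Match the orbits within each class. By Lemma \ref{swap}, each orbit of components is carried onto its partner by an automorphism over $C$. The restrictions of these automorphisms combine into a bijection $C\cup GB\to C\cup GB'$ that is the identity on $C$. On both sides the orbits form an independent family over $C$, and types over $C$ are stationary, by Theorem \ref{indep}. So the bijection is elementary and extends to an automorphism $\sigma$. Since $\sigma$ fixes $b$, it preserves $W$. Finally $B=(C\cup GB)\cap W$, and likewise for $B'$.
\end{proof}

A shape is a union of countably many $\Aut(\U)$-orbits. Hence \emph{the pieces with a given base and a given shape fall into countably many equivalence classes}.

\medskip\noindent\textbf{Finite rank}\medskip

Let $W$ have finite rank. Let $K_W$ be the set of points of $W$ lying in no free branch properly contained in $W$. Each such branch lies in a maximal one, whose base is in $K_W$. So $K_W\ne\emptyset$. By the discussion above, $K_W\subseteq\acl(b)$ for every $b\in W$. Thus $K_W$ is separable and lies in every piece of $W$. In particular a region of rank $0$ is separable and is its own only piece.

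If $b\in K_W$, then $K_W=W\cap\acl(b)$. To see this, let $\gamma\subsetneq W$ be free with base $c$. Any translate of $\gamma$ that meets $W$ is properly contained in $W$, so $b\notin G\gamma$. Hence $\gamma$ is a component of $\U\setminus\spn{b,c}$, and it misses $\acl(b)$ by Lemma \ref{free}.

Let $\Gamma_W$ be the stabilizer of $W$ in $\Gamma$. If $W=\U$, put $b=p$. If $W$ has base $e$, choose $b'\in K_W$ and let $b$ be the midpoint of $[e,b']$. Then $b\in K_W$. Its $\Gamma_W$-orbit is countable, since distinct images of $b$ give uniformly separated images of $b'$ in $K_W$. In both cases $\Gamma_0=\Aut(\U/b)$ has countable index in $\Gamma_W$. Put $C=\acl(b)$.

Let $\chi(W)$ be the number of equivalence classes of maximal free branches properly contained in $W$. Let $\X$ be the set of equivalence classes of their pieces of density at most $\kappa$, and put $\nu(W)=|\X|$. Count functions are now functions on $\X$. By Lemma \ref{counts}, two pieces of $W$ of density at most $\kappa$ have the same shape exactly when their count functions are in one $\Gamma_W$-orbit. The subgroup $\Aut(\U/C)$ acts trivially on $\X$, so $\Gamma_W$ induces at most $\cc$ permutations of $\X$. Attaching copies of a piece raises the count of its class by the number attached and changes no other count.

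\begin{lemma}\label{silver}
The cardinal $\chi(W)$ is countable or equals $\cc$.
\end{lemma}
\begin{proof}
The types over $C$ of points of $W\setminus C$ form a Borel set. By Lemma \ref{swap}, two of them belong to equivalent branches if and only if they have realizations $a,a'$ such that, for some $g\in G$,
\[
d(ga,a')<\dist(a,C)+\dist(a',C).
\]
The least possible value of the left side is lower semicontinuous in the two types, and the right side is upper semicontinuous. So the relation is Borel, and Silver's theorem applies.
\end{proof}

\begin{lemma}\label{subsets}
If $\X$ is infinite, $\Gamma_W$ has at least $\cc$ orbits on the nonempty countable subsets of $\X$.
\end{lemma}
\begin{proof}
It suffices to prove this for $\Gamma_0$. It is clear if $\Gamma_0$ has infinitely many orbits on $\X$. Otherwise the class of some piece $D$, with base $c$, has an infinite orbit. Put $Y=\Gamma_0c$, a compact set since $c\in\acl(b)$. Sending $\sigma c$ to the class of $\sigma D$ is a well-defined equivariant map $Y\to\X$. So $Y$ is infinite. A class determines the $G$-orbit of its base, so it suffices to find $\cc$ orbits of $\Gamma_0$ among the sets $GX$, with $X\subseteq Y$ countable and nonempty.

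Let $H=\{g\in G:gY=Y\}$. As $G$ commutes with $\Gamma_0$, we have $Gy\cap Y=Hy$ for $y\in Y$, and $\Gamma_0$ permutes these sets transitively.

Suppose that $Hc$ is infinite. It is an orbit of an isometry group in a compact space, so its closure $Z$ is perfect. Since $Z\subseteq\dcl(c)$, the $\cc$ types $\tp(c,z)$, $z\in Z$, are distinct. Each set $G\{c,z\}$ realizes only countably many $2$-types, so these sets fall into $\cc$ orbits.

Suppose that $Hc$ is finite. The points of $Y$ are equidistant from $p$, so $Y$ is ultrametric. Thus $Y/H$ is an infinite compact ultrametric space on which $\Gamma_0$ acts transitively by isometries. It has no isolated points. Choose $y_i\in Y$ whose images have distinct positive distances $d_i$ from the image of $c$. For $J\subseteq\omega$ and $X=\{c\}\cup\{y_i:i\in J\}$, the nonzero distances in $(GX\cap Y)/H$ are exactly the $d_i$ with $i\in J$. Again there are $\cc$ orbits.
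\end{proof}

\begin{lemma}\label{recursion}
If $\nu(W)$ is infinite or $\rk W\ge2$, then $n(W)=\min\{2^\kappa,\lambda^{\nu(W)}\}$. This is also the number of shapes of pieces of $W$ with density exactly $\kappa$.
\end{lemma}
\begin{proof}
The upper bound follows from Lemma \ref{counts}. Suppose that $\nu(W)$ is infinite, and put $\mu=\min\{\nu(W),\kappa\}$. The claimed value is $\lambda^\mu$. Starting with a separable piece and attaching copies, we can give any set of at most $\kappa$ classes prescribed uncountable counts at most $\kappa$, while all other counts remain countable. On a fixed set of $\mu$ classes there are $|\alpha+1|^\mu=\lambda^\mu$ such prescriptions that use the value $\kappa$. Each $\Gamma_W$-orbit contains at most $\cc$ of them, which suffices if $\lambda^\mu>\cc$. If $\lambda^\mu=\cc$, assign the value $\kappa$ to the subsets given by Lemma \ref{subsets}.

Now suppose that $\nu(W)$ is finite and $\rk W\ge2$. Some maximal free branch $\gamma\subsetneq W$ has positive rank, so it has pieces of every infinite density. Thus $\alpha$ is finite, and the claimed value is $\omega$. To a separable piece of $W$, attach $k\ge1$ copies of a piece of $\gamma$ of density $\kappa$. The total count of the nonseparable classes is $k$, so the resulting shapes are distinct.
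\end{proof}

\begin{proposition}\label{finite}
If $W$ has finite rank $k\ge2$, there is $i\in\{1,\dots,5\}$ such that $n(W)=\min\{2^\kappa,\beth_{k-2}(\lambda^{\nu_i})\}$ for all $\alpha\ge1$.
\end{proposition}
\begin{proof}
For a free branch $\gamma$, let $n'(\gamma)$ be the number of equivalence classes of its pieces of density at most $\kappa$. Then $n(\gamma)\le n'(\gamma)\le\omega\cdot n(\gamma)$, and
\begin{equation}\label{sum}
\nu(W)=\sum_\gamma n'(\gamma),
\end{equation}
where $\gamma$ runs over representatives of the $\chi(W)$ classes of maximal free branches in $W$. The formula in Lemma \ref{recursion} depends only on $\min\{\nu(W),\kappa\}$, and it does not distinguish positive finite values of $\nu(W)$. So in evaluating \eqref{sum} we may ignore truncation at $2^\kappa$ and identify all positive finite values.

If $\rk\gamma=0$, then $n'(\gamma)=1$. Let $\rk\gamma=1$, so that $\nu(\gamma)=\chi(\gamma)$. If this is infinite, then $n'(\gamma)$ is $\nu_4$ or $\nu_5$, by Lemmas \ref{silver} and \ref{recursion}. Suppose it is finite. If some piece has a finite count, then so does a separable piece, and attaching copies gives $n'(\gamma)=\nu_2$. Otherwise the count functions are exactly the functions with infinite values at most $\kappa$. Then $n'(\gamma)$ lies between $|\alpha+1|$ and $|\alpha+1|^{\chi(\gamma)}$, so it counts as $\nu_1$. None of these alternatives depends on $\alpha$.

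Let $\F_1=\{\nu_1,\dots,\nu_5\}$ and $\F_{j+1}=\{\lambda^f:f\in\F_j\}$, regarded as sets of functions of $\alpha$. Each $\F_j$ is linearly ordered pointwise, and for $j\ge2$ its members are the functions $\beth_{j-2}(\lambda^{\nu_i})$. We claim that
\begin{equation}\label{max}
f\in\F_j,\quad f'\in\F_{j'},\quad j'\le j\quad\Longrightarrow\quad\max\{f,f'\}\in\F_j.
\end{equation}
The least member $\lambda^{\nu_1}$ of $\F_2$ is $\omega$ for finite $\alpha$ and $2^\lambda$ otherwise. It dominates $\nu_1$ and $\nu_2$. Its maximum with $\nu_3$ or $\nu_4$ is $\lambda^{\nu_2}$, and its maximum with $\nu_5$ is $\lambda^{\nu_3}$. This gives \eqref{max} for $(j,j')=(2,1)$, and exponentiation gives it for $j'=j-1$. The general case follows by induction, since $f$ dominates the least member of $\F_{j-1}$.

Now we induct on $k$. When infinite, the sum \eqref{sum} is the maximum of its terms and $\chi(W)$. Each term is $1$ or belongs to $\F_{\rk\gamma}$, and some $\gamma$ has rank $k-1$. By Lemma \ref{silver}, $\chi(W)$ is finite, $\omega$ or $\cc$. As the sum is at least $\nu_1$, we may replace $\chi(W)$ in the maximum by $\nu_1$, $\nu_2$ or $\nu_3$, respectively. Hence $\nu(W)\in\F_{k-1}$ by \eqref{max}, and Lemma \ref{recursion} completes the proof.
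\end{proof}

\medskip\noindent\textbf{Infinite rank}\medskip

\begin{proposition}\label{infinite}
If $\omega\le\delta<\omega_1$, then $I(T,\kappa)=\min\{2^\kappa,\beth_{\delta+1}(\lambda)\}$.
\end{proposition}
\begin{proof}
Let $m(\rho)$ be the total number of shapes of pieces, of density at most $\kappa$, of regions of rank $\rho$. Up to automorphism there are at most $\cc$ pairs $(W,b)$ with $b\in W$, and $|\acl(b)|\le\cc$. So Lemma \ref{counts} and the remark after it give
\[
m(\rho)\le\cc\cdot\lambda^{\cc\cdot\sum_{\rho'<\rho}m(\rho')}.
\]
By induction, $m(\rho)<\beth_\omega(\lambda)$ for finite $\rho$, and $m(\rho)\le\beth_{\rho+1}(\lambda)$ for countable $\rho$. This proves the upper bound.

If $\alpha$ is finite, Proposition \ref{finite} gives $n(\beta)\ge\kappa$ for every free branch $\beta$ of sufficiently large finite rank. Choose such a $\beta$ inside another free branch. Then Lemma \ref{step} gives $I(T,\kappa)=2^\kappa$.

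Assume that $\alpha$ is infinite. An \emph{outer branch of a piece} $B$ means a nonempty set $B\cap\gamma$, where $\gamma$ is an outer branch based in $B$. Its \emph{multiplicity} is the number of outer branches of $B$ with the same base and the same shape. Let $Z$ be a set of $\lambda$ uncountable cardinals, all at most $\kappa$. Let $n_Z(W)$ count the shapes of pieces of $W$, of density at most $\kappa$, whose set of uncountable multiplicities is a nonempty subset of $Z$. Define
\[
f(1)=\lambda,\qquad f(\rho)=2^{\sup\{f(\rho'):1\le\rho'<\rho\}}\quad(\rho\ge2).
\]
Then $f(\rho)=\beth_{\rho+1}(\lambda)$ for infinite $\rho$. We prove by induction on $\rho=\rk W\ge1$ that $n_Z(W)\ge\min\{2^\kappa,f(\rho)\}$ for all $Z$.

For $\rho=1$ and $\theta\in Z$, attach $\theta$ copies of a free branch $\beta\subsetneq W$ to a separable model meeting $\beta$. This gives $\lambda$ shapes.

For $\rho\ge2$, choose free branches $\beta_i\subsetneq W$, $i<\omega$, whose ranks enumerate $[1,\rho)$, with repetitions allowed. Choose distinct $\theta_i\in Z$ and pairwise disjoint sets $Z_i\subseteq Z\setminus\{\theta_j:j<\omega\}$ of size $\lambda$. By induction there is a set $Y_i$ of $\min\{\kappa,f(\rk\beta_i)\}$ shapes counted by $n_{Z_i}(\beta_i)$. The $Y_i$ are pairwise disjoint, because the $Z_i$ are.

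Take a separable model $N$ meeting all the $\beta_i$. Given nonempty sets $X_i\subseteq Y_i$, attach to $N$, for each $i$ and each shape in $X_i$, exactly $\theta_i$ copies of a piece of $\beta_i$ of that shape. Intersect the result with $W$. Uncountable multiplicities at points inside the attached copies and their translates belong to $\bigcup_iZ_i$. At points of $N$, the only uncountable multiplicities are the $\theta_i$, and the shapes that occur with multiplicity $\theta_i$ are exactly those in $X_i$. So the piece is counted by $n_Z(W)$, and its shape determines the sequence $(X_i)$. The number of these sequences is
\[
2^{\sum_i|Y_i|}=\min\{2^\kappa,f(\rho)\}.
\]
This completes the induction. For $W=\U$, take $\kappa\in Z$ and $\theta_0=\kappa$. The models obtained then have density exactly $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectrum}]
The assertion about $\delta$ is Lemma \ref{countable}. A region of rank $0$ is separable, which gives (1). Part (3) follows from Lemma \ref{recursion} and Proposition \ref{finite}, and (4) is Proposition \ref{infinite}.

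For (2), put $m=\chi(\U)=\nu(\U)$. If $m$ is infinite, apply Lemmas \ref{silver} and \ref{recursion}. Let $m$ be finite. If $m=1$, or if all counts in all models are infinite, then the count functions of the models of density $\kappa$ are exactly the maps $\X\to\{\aleph_0,\dots,\aleph_\alpha\}$ that take the value $\kappa$. Their $\Gamma$-orbits give the second alternative. Otherwise $m\ge2$, and some class has a finite count in a separable model. We can raise this count to any larger cardinal at most $\kappa$, and raise all other counts to $\kappa$. This gives $\lambda$ models. There are at most $\lambda$ count functions, so $I(T,\kappa)=\lambda$.
\end{proof}

\begin{example}
Let $G$ be trivial, let $r<\infty$, and let $P\subseteq[0,r)$ be relatively closed. Consider the pairs $(t,f)$, where $t\in[0,r]$ and $f\colon P\cap[0,t)\to\omega$ has finite support. Ordered by extension, with $t$ as height, they form an $\R$-tree. Let $T$ be the theory of its completion.

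By compactness, every point of $\U$ lies below a point of height $r$, two outer branches share a base only at heights in $P$, and the set of branches at each point with height in $P$ is not small. So a point is the base of a free branch exactly when its height is in $P$. Thus $T$ is superstable if and only if $P$ has no strictly increasing sequence with limit less than $r$. If $P$ is an increasing sequence converging to $r$, then $T$ is superstable and has $2^\kappa$ models in every uncountable density. If $P$ is well-ordered by $>$, the depth is its order type. In particular, every countable successor ordinal occurs as a depth.
\end{example}

\end{document}
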